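# A one-inequality proof that coverability is undecidable for pushdown VASS with one reset counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitz and Zetzsche proved that coverability is undecidable for one-dimensional pushdown vector addition systems with resets. We give a simpler proof. The reduction is a four-line grammar, and its soundness is a single chain of inequalities that starts and ends at 1. The only external result used is the undecidability of halting for two-counter machines. The proof also works when reset is replaced by halving, or by any other contraction of the counter.

## 1. Introduction

A *one-dimensional pushdown vector addition system with resets* (1-PRVASS) has finitely many states, a stack over a finite alphabet, and one counter with values in $\mathbb N=\{0,1,2,\dots\}$. Each of its finitely many transitions executes a finite sequence of instructions. An instruction pushes a given symbol, pops a given symbol, or is one of

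- $\mathsf I$: increment the counter;
- $\mathsf D$: decrement the counter, which is impossible at 0;
- $\mathsf R$: reset the counter to 0.

The *coverability problem* asks, given a 1-PRVASS and states $s,t$, whether some run that starts in $s$ with empty stack and counter 0 reaches $t$.

**Theorem 1** (Schmitz and Zetzsche [7]). *Coverability for 1-PRVASS is undecidable.*

**Known results.** Without resets, coverability in dimension one is decidable by Leroux, Sutre and Totzke [5]. So is reachability, in dimension one by Bizière and Czerwiński [1] and in every dimension by Guttenberg, Keskin and Meyer [4]. With resets, coverability in dimension one remains decidable if the stack is just a counter with zero tests, by Finkel and Sutre [3].

The only earlier proof of Theorem 1 that I know is that of [7]. It simulates a two-counter machine *weakly*, meaning that computed values may be too small, first forwards and then backwards. It uses six kinds of gadget. To show that the simulation is exact, it proves a proposition on forward and backward approximations of compositions of strictly monotone relations.

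**What is new.** We keep the arithmetic encoding used in [7] and its idea of doing and then undoing a computation. Two observations remove most of the remaining work.

1. Every simulated instruction, including a zero test, multiplies the encoded number by a *constant*. These constants cancel over the whole run, so exactness follows by multiplying inequalities. No theory of approximate relations is needed.
2. If the number is kept in the counter instead of on the stack, one kind of gadget serves all instructions in both directions. A single final decrement then checks the entire run.

Section 3 extends Theorem 1 to other instructions in place of reset. To my knowledge this extension is new.

Two further techniques are borrowed. The use of grammars, including a grammar for weak doubling, comes from [5]. Certifying a sequence of weak multiplications by one final inequality appears in the Petri net lower bound of Czerwiński, Lasota, Lazić, Leroux and Mazowiecki [2].

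## 2. Proof of Theorem 1

A *two-counter machine* is a finite directed graph with distinguished vertices $p_0$ and $h$. Each edge increments, decrements or tests for zero one of two counters over $\mathbb N$. The machine *halts* if some run from $p_0$, with both counters initially 0, reaches $h$. Halting is undecidable (Minsky [6]).

### The encoding

Following Minsky, represent counter values $(u,v)$ by the number $2^u3^v$. Put $f=2$ for an operation on the first counter and $f=3$ for one on the second. Each operation is then given by partial maps of the form
$$\sigma\colon\ ak+j\ \mapsto\ bk+j\qquad(k\in\mathbb N).$$
We call the maps in the following table *moves*, and write $\sigma=(a,b,j)$.

| Operation | Map | $(a,b,j)$ |
|---|---|---|
| increment | $k\mapsto fk$ | $(1,f,0)$ |
| decrement | $fk\mapsto k$ | $(f,1,0)$ |
| zero test | $fk+j\mapsto fk+j$ | $(f,f,j)$ with $0<j<f$ |

Label the edges by their moves, using one parallel edge for each $j$ in a zero test. The machine halts if and only if the moves along some path from $p_0$ to $h$ can be applied in succession to the number 1.

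In each row, $j=0$ or $a=b$. Hence, on its domain, a move is multiplication by its *ratio* $\lambda=b/a>0$. Its inverse $\sigma^{-1}=(b,a,j)$ is again a move, with ratio $1/\lambda$.

### The grammar

Consider the context-free grammar with terminals $\mathsf I,\mathsf D,\mathsf R$, start symbol $S$, and productions
$$
\begin{aligned}
S&\to \mathsf I\;X_{p_0}\;\mathsf D,\\
X_p&\to B_\sigma\;X_q\;B_{\sigma^{-1}} &&\text{for each edge } p\xrightarrow{\ \sigma\ }q,\\
X_h&\to\varepsilon,\\
B_\sigma&\to \mathsf D^a\,B_\sigma\,\mathsf I^b\ \mid\ \mathsf D^j\,\mathsf R\,\mathsf I^j &&\text{for each move }\sigma=(a,b,j).
\end{aligned}
$$

The nonterminal $B_\sigma$ generates exactly the words $\mathsf D^x\,\mathsf R\,\mathsf I^{\sigma(x)}$ with $x\in\operatorname{dom}\sigma$. Such a word can be executed from counter value $n$ precisely when $x\le n$, and it leaves the value $\sigma(x)=\lambda x$. Therefore:

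- **(A)** If $n\in\operatorname{dom}\sigma$, some word of $B_\sigma$ takes $n$ to $\sigma(n)$.
- **(B)** If a word of $B_\sigma$ takes $n$ to $n'$, then $n'\le\lambda n$. Equality forces $n=x$, so that $n\in\operatorname{dom}\sigma$ and $n'=\sigma(n)$.

**Claim.** *The machine halts if and only if some word generated by $S$ can be executed from counter value 0.*

*Proof.* The words generated by $S$ are those of the form $\mathsf I\,w_1\cdots w_{2\ell}\,\mathsf D$, where each $w_i$ is a word of $B_{\sigma_i}$, the moves $\sigma_1,\dots,\sigma_\ell$ label a path from $p_0$ to $h$, and $\sigma_{\ell+1},\dots,\sigma_{2\ell}$ are their inverses in reverse order. In particular, the ratios $\lambda_1,\dots,\lambda_{2\ell}$ of these moves have product 1.

Suppose the machine has a halting run, with encoded values $1=n_0,n_1,\dots,n_\ell$. Take its path. By (A), we can choose the $w_i$ so that, after the initial $\mathsf I$, they take the counter through $n_0,n_1,\dots,n_\ell,\dots,n_1,n_0$. As $n_0=1$, the final $\mathsf D$ can be executed.

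Conversely, suppose a word of the above form can be executed from 0. Let $n_0=1$, and let $n_i$ be the counter value after $w_i$. The final $\mathsf D$ requires $n_{2\ell}\ge1$, so (B) gives
$$
1\ \le\ n_{2\ell}\ \le\ \lambda_{2\ell}\,n_{2\ell-1}\ \le\ \cdots\ \le\ \lambda_{2\ell}\cdots\lambda_1\,n_0\ =\ 1. \tag{$*$}
$$
Equality holds throughout. Since the ratios are positive, $n_i=\lambda_i n_{i-1}$ for every $i$. By (B), $\sigma_i$ is defined at $n_{i-1}$ and maps it to $n_i$. Thus $\sigma_1,\dots,\sigma_\ell$ can be applied in succession to 1, and the machine halts. ∎

### The 1-PRVASS

Take the usual pushdown automaton for the grammar, and let it execute terminals instead of reading them. It has three states $s,e,t$, a stack symbol for each grammar symbol, and a bottom marker $\bot$. Its transitions are:

- $s\to e$: push $\bot$, then $S$;
- $e\to e$, for each production: pop its left side and push its right side, first symbol on top;
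- $e\to e$, for each terminal: pop it and execute it on the counter;
- $e\to t$: pop $\bot$.

Ignoring the counter, runs from $s$ to $t$ are exactly the leftmost derivations of terminal words, and they pop the letters of the derived word from left to right. So this 1-PRVASS reaches $t$ if and only if some word generated by $S$ can be executed from 0. By the Claim, this happens if and only if the machine halts. The construction is effective, which proves Theorem 1. ∎

## 3. Any contraction can replace reset

The proof uses the meaning of $\mathsf R$ only to obtain (A) and (B), and these do not require the counter to be emptied.

**Theorem 2.** *Fix a constant $0\le c<1$ and a function $\rho\colon\mathbb N\to\mathbb N$ with $\rho(n)\le cn$ for all $n$. Coverability remains undecidable if $\mathsf R$ is interpreted as $n\mapsto\rho(n)$.*

*Proof.* Choose $m\ge1$ with $c^m<1/3$, and replace $\mathsf R$ by $\mathsf R^m$ in the grammar. The word $\mathsf D^x\,\mathsf R^m\,\mathsf I^{\sigma(x)}$ can be executed from $n$ precisely when $x\le n$, and it leaves
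$$n'=\lambda x+\rho^m(n-x),$$
where $\rho^m$ is the $m$-th iterate of $\rho$. If $x=n$, then $n'=\sigma(n)$, because $\rho(0)=0$. If $x<n$, then
$$n'\le\lambda x+c^m(n-x)<\lambda n,$$
because every move has ratio $\lambda\ge1/3$. Thus (A) and (B) hold, and the rest of Section 2 applies unchanged. ∎

Reset is the case $\rho(n)=0$, and halving is the case $\rho(n)=\lfloor n/2\rfloor$. The theorem fails for $c=1$: the identity function gives the model without resets, where coverability is decidable [5].

## 4. Comparison with the original proof

Both proofs start from two-counter machines, use the same encoding, and end in the same model. They differ as follows.

| | Schmitz and Zetzsche [7] | This proof |
|---|---|---|
| Encoded number | On the stack, above a log of instructions | In the counter |
| Gadgets | Six kinds, each of which also edits the log | One kind, $B_\sigma$ |
| Control | Separate forward and backward controllers | One recursive production per edge |
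| Checks on the value | Equality tests at the turning point and at the end | One final decrement |
| Auxiliary notions | Weak forward, weak backward and strictly monotone relations | The ratio $b/a$ |
| Exactness | An inductive comparison lemma, applied twice to prove a proposition on intersections of compositions | The line $(*)$ |

The exactness argument of [7] compares the forward and backward sequences of values at matching positions. The argument here makes no such comparison. It uses only the product of the ratios, and would remain sound if the inverse moves came in any order. The proposition of [7] applies to arbitrary strictly monotone relations, but Theorem 1 does not need that generality.
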